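\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EWF}{\mathcal{EWF}}
\newcommand{\Pick}{\mathcal{P}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Common Limit of Fibonacci Circle Maps\\ by Comparison of Schwarzian Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levin and \'Swi\k{a}tek proved that the renormalization fixed points of golden mean critical circle homeomorphisms and of Fibonacci circle coverings approach one and the same map as the critical exponent grows. We give a short proof of their theorem. Uniqueness of the limit, previously derived from the quasiconformal rigidity of towers, is obtained on the real line by applying Sturm comparison to the minimum of two Schwarzian derivatives.
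\end{abstract}

\section{Introduction}
\subsection{Renormalization with a large critical exponent.}
A fixed point of renormalization in dimension one depends on a combinatorial type and on the order $\ell$ of the critical point. The regime $\ell\to\infty$ was studied for period doubling in \cite{EW} and \cite{LS05}, and numerically for golden mean circle homeomorphisms in \cite{DKB}. In \cite{LS12}, Levin and \'Swi\k{a}tek showed that the fixed points for these homeomorphisms converge, and that the fixed points for Fibonacci circle coverings have the same limit. Their later work on wild attractors \cite{LS17} builds on this result.

The proof in \cite{LS12}, the only one we know, has two parts. First, real bounds are proved for each of the two classes, and they yield subsequential limits in a class called $\EWF$. Second, $\EWF$ is shown to have a single element. That takes most of the paper. It uses presentation functions, a quasiconformal pull-back, Julia sets, hyperbolic expansion in towers in the sense of \cite{McM}, and invariant line fields.

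We replace the second part by a comparison argument for a second order linear differential equation. The first part becomes shorter too. Both classes are treated at once, and both real bounds come from one inequality.

\subsection{Statement of the results.}
\paragraph{Outline of the proof.}
In a logarithmic coordinate, the inverse of a limit map is a Pick function $Y$ on a half-line. The fixed-point equation expresses the Schwarzian derivative $SY$ as a monotone function of $SY$ itself. So the minimum of the Schwarzians of two solutions is a supersolution. Its behavior at infinity then forces the two solutions to agree. One explicit estimate, Lemma~\ref{lem:key}, is needed because the two scaling factors might differ.

Several ingredients are borrowed. The setting, the class $\EWF$, and the use of Montel's theorem for inverse branches in a logarithmic coordinate come from \cite{LS05,LS12}. Proposition~\ref{prop:bounds} is a variant of the cross-ratio estimate which gives the upper real bound in \cite{LS12}. Bounding scaling factors by means of Pick functions is the method of Epstein \cite{Ep} and Eckmann--Epstein \cite{EE}; see also \cite{TMO}. Those papers use it to prove existence. Taking the minimum of two supersolutions is the classical device of Perron. We have not seen it applied to the Schwarzians of renormalization fixed points.

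\paragraph{Coverings and homeomorphisms.}
Let $\ell\ge3$ be odd. We consider maps $\psi$ with two increasing $C^3$ branches. The branches are defined on disjoint open subintervals $I^0\ni0$ and $I^{-1}$ of an open interval $I$, and take values in $I$. A branch has \emph{order $\ell$} at a point if near that point it is the $\ell$-th power of a local diffeomorphism vanishing there.

\begin{defi}
We write $\psi\in\mathcal G_\ell$ if the closures of $I^0,I^{-1}$ are disjoint and lie in $I$, and each branch is onto $I$ and has a single critical point, of order $\ell$.

We write $\psi\in\mathcal G^1_\ell$ if $I^0,I^{-1}$ are adjacent with convex hull $I$, the branches are diffeomorphisms which together form a homeomorphism of the circle $\overline I/\partial I$, and each extends with order $\ell$ at the endpoint which its domain shares with $I$.
\end{defi}

A map in $\mathcal G^1_\ell$ has \emph{Fibonacci combinatorics} if its rotation number, for a suitable orientation of the circle, is the golden mean $(\sqrt5-1)/2$. A map in $\mathcal G_\ell$ has it if its critical orbit corresponds to an orbit of the golden mean rotation under a weakly order preserving map.

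\paragraph{Renormalization.}
Let $q_n$ be the Fibonacci numbers. Take the preimages of $0$ of orders $q_n$ and $q_{n-1}$ that are nearest to $0$. The renormalization $\mathcal R^n(\psi)$ is the first return map to the interval between them, rescaled linearly so that $\psi^{q_n}(0)$ becomes $1$.

For a map $\phi$ and a scaling factor $\tau$ put $\phi_k(x)=\tau^{-k}\phi(\tau^kx)$. For an interval $J$ put $\CC_J=(\CC\setminus\RR)\cup J$. We use the same description of the fixed points for finite $\ell$ as \cite{LS12} does. It comes from \cite{LS02} for coverings and from \cite{dF,dFdM} for homeomorphisms; see also \cite{Ya} for general odd $\ell$. It asserts nothing uniform in $\ell$.

\begin{fact}\label{fact}
Fix $\ell$ and one of the classes $\mathcal G_\ell$, $\mathcal G_\ell^1$. There are a map $H_\ell$ in this class and a number $\tau=\tau_\ell<-1$ with the following properties.
\begin{itemize}
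\item For every $\psi$ in the class with Fibonacci combinatorics, $\mathcal R^n(\psi)\to H_\ell$ uniformly on compact subsets of the domain of $H_\ell$.
\item The branches of $H_\ell$ are a map $\phi$ on $I^0=\tau^{-1}I$, with $\phi(0)=1$, and its rescaling $\phi_{-1}$ on $I^{-1}$. The map $\phi$ sends $\tau^{-1}I^0$ into $I^{-1}$, and on $\tau^{-1}I^0$
\begin{equation}\label{eq:fix}
\phi_1=\phi_{-1}\circ\phi .
\end{equation}
\item $\phi=E^\ell$, where $E$ is a diffeomorphism of the Epstein class: $E^{-1}$ extends to a univalent map of $\CC_{E(I^0)}$.
\end{itemize}
\end{fact}

\paragraph{The main theorem.}
The following is Theorem~1 of \cite{LS12}.

\begin{theo}\label{th:main}
There are $x_0<0$, $\tau<-1$ and a map $\phi\in\EWF$ with these parameters (Definition~\ref{def:ewf}) such that the following holds. For every odd $\ell\geq3$ choose $\psi_\ell\in\mathcal G_\ell\cup\mathcal G^1_\ell$ with Fibonacci combinatorics. Then there are integers $k_\ell$ such that, whenever $n_\ell\ge k_\ell$ for all $\ell$,
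\[
\mathcal R^{n_\ell}(\psi_\ell)\longrightarrow\mathcal H\qquad(\ell\to\infty)
\]
almost uniformly on $(x_0,x_0/\tau)\cup(x_0/\tau,\tau x_0)$. Here $\mathcal H$ is the circle homeomorphism with branches $\phi,\phi_{-1}$. It has golden mean rotation number and does not depend on the maps $\psi_\ell$.
\end{theo}

\begin{coro}\label{cor}
In both classes $\tau_\ell\to\tau$, and $3.2<|\tau|<3.9$.
\end{coro}

The numerical value reported in \cite{LS12} is $\tau=-3.71\dots$. We do not revisit the results of that paper on Hausdorff dimension and Julia sets.

\subsection{The class of limit maps.}
For a bounded open interval $J$ and $0<\alpha\le\pi$, let $\mathcal D(J,\alpha)$ be the symmetric neighborhood of $J$ bounded by two circular arcs which meet $J$ at its endpoints at angle $\alpha$. Thus $\mathcal D(J,\pi/2)$ is a disk and $\mathcal D(J,\pi)=\CC_J$. The others are the hyperbolic neighborhoods of $J$ in $\CC_J$.

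\begin{defi}[\cite{LS12}]\label{def:ewf}
Let $\tau<-1$ and $x_0/\tau<1<\tau x_0<R<\tau^2$. Let $\phi:[x_0,R')\to[0,R)$, where $R'>x_0/\tau$, be an increasing homeomorphism which is a real-analytic diffeomorphism on $(x_0,R')$. Suppose that \eqref{eq:fix} holds on $[x_0/\tau^2,x_0/\tau]$ and that
\[
\phi(x_0)=0,\qquad\phi(x_0/\tau^2)=x_0/\tau,\qquad\phi(0)=1,\qquad\phi(x_0/\tau)=\tau x_0 .
\]
Then $\phi$ on $[x_0,x_0/\tau]$ and $\phi_{-1}$ on $[x_0/\tau,\tau x_0]$ form a homeomorphism $\mathcal H$ of the circle $[x_0,\tau x_0]/(x_0\sim\tau x_0)$. We write $\phi\in\EWF$ if $\mathcal H$ has golden mean rotation number and the following hold.
\begin{enumerate}
\item $\phi$ extends analytically to a real-symmetric topological disk $U$ with $U\cap\RR=(x_0,R')$.
\item $\phi:U\to\{0<|y|<R\}$ is an unbranched covering.
\item If $0<\rho\le R$ and $\rho'$ is the real preimage of $\rho$, then the preimage of $\{0<|y|<\rho\}$ lies in $\mathcal D((x_0,\rho'),\pi/2)$.
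\item For every interval $J\subset(0,R)$ and $0<\alpha\le\pi$, the real branch of $\phi^{-1}$ continues analytically to $\mathcal D(J,\alpha)$ and maps it into $\mathcal D(\phi^{-1}(J),\alpha)$.
\item The map $G(x)=\tau^{-1}\phi(x/\tau)$ satisfies $G(x)=x-\epsilon(x-x_0)^3+O(|x-x_0|^4)$ with $\epsilon>0$.
\end{enumerate}
\end{defi}

The parameter $R$ only specifies a domain, and we identify maps which differ by its choice. We also reprove the following result of \cite{LS12}.

\begin{theo}\label{th:unique}
The class $\EWF$ has at most one element.
\end{theo}

\subsection{Pick functions and Sturm comparison.}
For a $C^3$ function $F$ with $F'\ne0$ put
\[
\nu_F=-\frac{F''}{2F'},\qquad Q_F=\tfrac12SF=-\nu_F'-\nu_F^2 .
\]
Both are unchanged when $F$ is followed by an affine map, and
\begin{equation}\label{eq:chain}
\nu_{F\circ g}=(\nu_F\circ g)\,g'+\nu_g,\qquad Q_{F\circ g}=(Q_F\circ g)\,g'^2+Q_g .
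\end{equation}

Let $\Pick(c)$ be the class of holomorphic functions on $\CC_{(c,\infty)}$ which are real on $(c,\infty)$ and map the upper half-plane into itself. By Nevanlinna's theorem \cite[Chapter~II]{Do}, such a function has the form
\[
F(z)=\alpha+\beta z+\int_{(-\infty,c]}\Big(\frac1{s-z}-\frac s{1+s^2}\Big)d\mu(s),\qquad\beta\ge0,\quad\mu\ge0 .
\]
Fix a real $z>c$. Give the variable $a=1/(z-s)$ the distribution $a^2\,d\mu/F'(z)$, together with an atom of mass $\beta/F'(z)$ at $a=0$. This is a probability distribution on $[0,1/(z-c)]$. We write $\av\cdot$ for the mean and call it the \emph{average at $z$}. Then
\begin{equation}\label{eq:nev}
F(z+h)-F(z)=F'(z)\av{\frac h{1+ah}},\qquad h>c-z .
\end{equation}

\begin{lem}\label{lem:pick}
Let $F\in\Pick(c)$. On $(c,\infty)$:
\begin{itemize}
\item[(a)] $0\le\nu_F(z)\le1/(z-c)$ and $Q_F\ge0$, and both functions are non-increasing;
\item[(b)] $F'(x)F'(y)\ge\big((F(x)-F(y))/(x-y)\big)^2$ for $x\neq y$.
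\end{itemize}
\end{lem}
\begin{proof}
By \eqref{eq:nev}, $F^{(k+1)}(z)/F'(z)=(-1)^k(k+1)!\av{a^k}$. Hence, at $z$,
\begin{equation}\label{eq:moments}
\nu_F=\av a,\qquad Q_F=3\av{(a-\nu_F)^2},\qquad Q_F'=-12\av{a(a-\nu_F)^2}.
\end{equation}
Together with $\nu_F'=-\nu_F^2-Q_F$, this gives (a). Part (b) is the inequality $\av{f^2}\ge\av f^2$ for the average at $x$ and $f=1/(1+a(y-x))$.
\end{proof}

Call a $C^3$ function $F$ on $[0,\infty)$ \emph{normalized} if $F(0)=0$, $F'(0)=1$ and $F'>0$.

\begin{lem}\label{lem:sturm}
Let $F$ be normalized, let $\tilde Q\le Q_F$ be continuous, and let $\tilde\nu\ge\nu_F(0)$ be a number. There is exactly one normalized $\tilde F$ with $Q_{\tilde F}=\tilde Q$ and $\nu_{\tilde F}(0)=\tilde\nu$. It satisfies
\begin{equation}\label{eq:sturm1}
\nu_{\tilde F}\ge\nu_F,\qquad\tilde F'\le F',\qquad\tilde F\le F,\qquad\frac{\tilde F'}{1+\tilde F}\le\frac{F'}{1+F},
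\end{equation}
and, on $(0,\infty)$,
\begin{equation}\label{eq:sturm2}
\nu_{\tilde F}-\nu_F\ge\frac{F'}{F^2}\,(F-\tilde F).
\end{equation}
\end{lem}
\begin{proof}
The function $w=(F')^{-1/2}$ satisfies $w'=\nu_Fw$ and $w''=-Q_Fw$. So $(\tilde F')^{-1/2}$ has to be the solution of $\tilde w''=-\tilde Q\tilde w$ with $\tilde w(0)=1$ and $\tilde w'(0)=\tilde\nu$. Put $\chi=\tilde w/w$. The quantity $d\chi/dF=\tilde w'w-\tilde ww'$ is non-negative at $0$. Its derivative $(Q_F-\tilde Q)\tilde ww$ is non-negative as long as $\tilde w>0$. Hence $\tilde w$ never vanishes, and $\chi\ge1$ is a non-decreasing convex function of $F$.

Thus $\tilde F=\int\chi^{-2}\,dF$ is defined on $[0,\infty)$, and $\nu_{\tilde F}-\nu_F=\chi'/\chi\geq0$. This gives the first three inequalities in \eqref{eq:sturm1}. The fourth holds because $y=(1+F)/F'$ solves $y'=1+2\nu_Fy$ with $y(0)=1$.

By convexity $\chi$ lies below its chords, and integrating the chord gives $\tilde F\ge F/\chi$. Convexity also gives $\chi-1\le F\,d\chi/dF$. Therefore $1-\tilde F/F\le(\chi-1)/\chi\le(F/F')(\chi'/\chi)$, which is \eqref{eq:sturm2}.
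\end{proof}

\section{Limits of the fixed points}
In this section we prove the following compactness statement.

\begin{theo}\label{th:compact}
Take any sequence of maps $H_\ell$ from Fact~\ref{fact}, each from either class, with $\ell\to\infty$. There are a subsequence and a map $\phi\in\EWF$, with parameters $x_0,\tau$, such that $\tau_\ell\to\tau$ and $H_\ell\to\mathcal H$ almost uniformly on $(x_0,x_0/\tau)\cup(x_0/\tau,\tau x_0)$. In particular, every compact subset of this set eventually lies in the domain of $H_\ell$.
\end{theo}

From now on a scaling factor $\tau$ is accompanied by the notation
\[
t=-\tau,\qquad\lambda=1/t,\qquad L=2\log t .
\]

\subsection{The equation for the inverse branch.}
Fix $H_\ell$ and let $\phi$ be its branch on $I^0$. Let $x_\ell<0$ be the zero of $\phi$ in $\overline{I^0}$. The map $G(x)=\tau^{-1}\phi(x/\tau)$ sends $\overline{I^0}$ into itself, and \eqref{eq:fix} says that $\phi\circ G=\lambda^2\phi$ there. So $G(x_\ell)=x_\ell$. In other words, $\phi(x_\ell/\tau)=r$, where $r:=\tau x_\ell$. Since $x_\ell/\tau>0$, we have $r>1$.

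Consider the decreasing function $u=\tau\phi^{-1}$ on $[0,r]$. It satisfies $u(0)=r$ and $u(1)=0$. For $y=\phi(x)\in[0,r]$, the relation $\phi(G(x))=\lambda^2y$ reads $\phi(x/\tau)=u(\lambda^2y)$. Thus \eqref{eq:fix} takes the form
\begin{equation}\label{eq:u}
u(y)=\tau\,u\big(u(\lambda^2y)\big).
\end{equation}
In particular $u(\lambda^2r)=\phi(x_\ell/\tau^2)>0$, so $r<t^2$.

\begin{lem}\label{lem:V}
The function $V(z)=u(e^{-z})$ extends to a univalent map of
\[
\Omega=\{|\Im z|<\pi\ell\}\setminus(-\infty,-L]
\]
which preserves the sign of $\Im z$. It satisfies $-t^3<V<r$ on $(-L,\infty)$, $V(0)=0$, $V(L)=1$, $V'(L)=\lambda$, and
\begin{equation}\label{eq:V}
V(z-L)=-t\,V\big(-\log V(z)\big),\qquad z>0 .
\end{equation}
\end{lem}
\begin{proof}
The formula $V(z)=\tau E^{-1}(e^{-z/\ell})$ defines $V$ on the same strip slit along $(-\infty,-\log r]$. There it is univalent and preserves the sign of $\Im z$, and it maps $(0,\infty)$ onto $(0,r)$. Hence $-tV(-\log V(z+L))$ is defined and univalent on $\Omega$ and preserves the sign of $\Im z$. On $(-L,\infty)$ it is increasing and greater than $-tr>-t^3$. By \eqref{eq:u} it extends $V$.

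Putting $z=L$ in \eqref{eq:V} gives $V(L)=1$. Differentiating at that point gives $V'(0)=tV'(0)V'(L)$.
\end{proof}

\subsection{Real bounds.}
\begin{prop}\label{prop:bounds}
In both classes and for every $\ell$ we have $e^{L/2}\le6\sinh(L/3)$. Consequently the numbers $|\tau_\ell|$ lie in a compact subset of $(1,\infty)$.
\end{prop}
\begin{proof}
Let $s=e^{L/\ell}$. The function $F(\zeta)=V(\ell\log\zeta)$ belongs to $\Pick(1/s)$, and $F(1)=0$, $F(s)=1$, $F'(s)=\ell\lambda/s$. Apply \eqref{eq:nev} at $s$ with $h=1-s$. Since $a\le1/(s-1/s)$,
\[
1=F'(s)\av{\frac{s-1}{1-a(s-1)}}\le F'(s)\,(s^2-1)=2\lambda\ell\sinh(L/\ell).
\]
So $e^{L/2}\le2\ell\sinh(L/\ell)\le6\sinh(L/3)$. This fails for $L$ near $0$ and for large $L$.
\end{proof}

\subsection{Passing to the limit.}
We restore the index $\ell$; symbols without it will refer to the limit. Pass to a subsequence along which $t_\ell\to t\in(1,\infty)$ and $r_\ell\to\bar r\le t^2$. The maps $V_\ell$ fix $0$ and omit two fixed real rays. By Montel's theorem we may assume that they converge locally uniformly on $\CC_{(-L,\infty)}$ to a map $V$. Since $V(0)=0$ and $V(L)=1$, this map is univalent and belongs to $\Pick(-L)$.

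Put $r=V(+\infty)$, so that $1<r\le\bar r\le t^2$. For $z>0$ we have $0<V(z)<t^2$, and so \eqref{eq:V} holds in the limit. On $(0,t^2)$ define $u(y)=V(-\log y)$ and $K=\tau u$. Equation \eqref{eq:V} is then \eqref{eq:u} on $(0,t^2)$. It can also be written in the two forms
\begin{equation}\label{eq:K}
K(V(z))=V(z-L)\quad(z>0),\qquad K(t^2y)=t^2u(u(y))\quad(0<y<1).
\end{equation}

\begin{lem}\label{lem:parabolic}
We have $r=\bar r<t^2$. The point $p=\lambda^2r$ is fixed by $u$, and
\[
K(y)=y+\kappa(y-r)^3+O(|y-r|^4)\qquad\text{with }\kappa>0 .
\]
\end{lem}
\begin{proof}
Letting $z\to0$ in \eqref{eq:V} shows that $V$ has the right limit $-tr$ at $-L$. Letting $z\to\infty$ shows that it has the right limit $-\lambda r$ at $-\log r$. These values differ, so $r<t^2$ and $K$ is analytic at $r$.

By Lemma~\ref{lem:pick}(a), $V'(z-L)/V'(z)\to1$ as $z\to\infty$. So \eqref{eq:K} gives $K(r)=r$ and $K'(r)=1$. By its second form, $p$ is a fixed point of $u\circ u$ with multiplier $1$.

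Lemma~\ref{lem:pick}(b) for $V$ and the inequality $|\log y-\log y'|<|y-y'|/\sqrt{yy'}$ give
\[
u'(y)u'(y')>\Big(\frac{u(y)-u(y')}{y-y'}\Big)^2\qquad(y\ne y').
\]
If $u(p)\ne p$, then for $y=p$, $y'=u(p)$ this would read $1>1$. Hence $u(p)=p$ and $u'(p)=-1$. It follows that $(u\circ u)''(p)=0$ and
\[
(u\circ u)'''(p)=S(u\circ u)(p)=2Su(p)=\frac{1+2SV(-\log p)}{p^2}>0 .
\]
This gives the expansion of $K$.

For finite $\ell$, equation \eqref{eq:V} shows that $\tau_\ell u_\ell(y)<y$ on $(0,r_\ell)$. So $K(y)\le y$ on $(0,\bar r)$. But $K(y)>y$ immediately to the right of $r$. Therefore $\bar r=r$.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:compact}.}
Put $x_0=r/\tau$. Then $x_\ell\to x_0$ and $x_0/\tau=p<1<r=\tau x_0$. The map $P(w)=V(-w)/\tau$ is univalent on $\CC_{(-\infty,L)}$, preserves both half-planes, and has $P(-\infty)=x_0$. Choose $R\in(r,t^2)$ and define
\[
U=P(\{\Re w<\log R\}),\qquad\phi=\exp\circ P^{-1},\qquad R'=P(\log R).
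\]
On the real line $\phi^{-1}=u/\tau$. The four values of $\phi$ in Definition~\ref{def:ewf} follow from $u(0+)=r$, $u(p)=p$, $u(1)=0$ and $u(r)=x_0$. Equation \eqref{eq:fix} is \eqref{eq:u}.

Items 1 and 2 hold by construction. Item 3 is the Schwarz lemma for $P:\CC_{(-\infty,\log\rho)}\to\CC_{(x_0,\rho')}$, because the hyperbolic neighborhood of angle $\pi/2$ of a half-line is a half-plane. Item 4 is the Schwarz lemma for $P\circ\log:\CC_J\to\CC_{\phi^{-1}(J)}$. Item 5 follows from Lemma~\ref{lem:parabolic}, since $G^{-1}(x)=K(\tau x)/\tau$.

For one orientation of the circle, the rotation number $\theta$ of $\mathcal H$ is the frequency of visits to $J^0=[x_0,x_0/\tau]$ of any orbit which avoids the endpoints. By \eqref{eq:fix}, the first return map to $J^0$ is $\tau^{-1}\mathcal H\tau$. So $\tau^{-1}J^0$ is visited with frequency $\theta^2$. These are exactly the visits which are followed by a step outside $J^0$, and each such excursion lasts one step. Hence $1-\theta=\theta^2$, and $\phi\in\EWF$.

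Finally, by Fact~\ref{fact} the two domains of $H_\ell$ contain the intervals
\[
(x_\ell,x_\ell/\tau_\ell)\qquad\text{and}\qquad\phi_\ell\big((x_\ell/\tau_\ell^2,x_\ell/\tau_\ell)\big)=\big(u_\ell(\lambda_\ell^2r_\ell),r_\ell\big),
\]
where $\phi_\ell$ is the branch on $I^0$. These tend to $(x_0,x_0/\tau)$ and to $(u(p),r)=(x_0/\tau,\tau x_0)$. The convergence $u_\ell\to u$ gives $\phi_\ell\to\phi$ almost uniformly on the first interval. Rescaling gives the convergence of the other branch on the second. \qed

\section{Rigidity of the limit}
\subsection{Profiles.}
\begin{defi}
A \emph{profile} is a pair $(Y,L)$, where $L>0$ and $Y\in\Pick(c)$ for some $c<0$, with the following properties. Writing $t=e^{L/2}$ and $\lambda=1/t$,
\begin{gather}
Y(0)=0,\qquad Y'(0)=1,\qquad Y''(0)=-1,\label{eq:at0}\\
Y(L)=1+\lambda,\qquad Y'(L)=\lambda,\qquad Y(+\infty)=1+t,\label{eq:atL}
\end{gather}
and for $z\ge0$
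\begin{equation}\label{eq:Y}
Y(z)=1+t-tY(g(z)),
\end{equation}
where $g=L-\log(1+X)$ and $X(z)=t\,\big(Y(L+z)-Y(L)\big)$.
\end{defi}

By \eqref{eq:atL}, $X$ is normalized and $1+X<t^2$, so $0<g\le L$. We abbreviate $\nu=\nu_Y$ and $Q=Q_Y$.

\begin{lem}\label{lem:profile}
Let $\phi\in\EWF$, $r=\tau x_0$ and $Y(z)=1+t\,\phi^{-1}(re^{-z})/x_0$. Then $(Y,L)$ is a profile, and it determines $\tau$, $x_0$ and $\phi$.
\end{lem}
\begin{proof}
Put $u=\tau\phi^{-1}$, $K=\tau u$ and $V(z)=u(e^{-z})$, so that $Y(z)=1+tV(z-\log r)/r$. As before, \eqref{eq:fix} gives \eqref{eq:u} on $[0,r]$.

We claim that $V\in\Pick(-\log R)$. For the limits constructed above this is already known. In general, items 1 and 2 make $V$ univalent and real-symmetric on $\{\Re z>-\log R\}$, so it preserves the sign of $\Im z$ there. Item 4 with $\alpha=\pi$, applied to two disjoint intervals, shows that $K$ maps the upper half-plane into itself. The relation $V(z)=K(V(z+L))$ then extends $V$, step by step, to a self-map of the upper half-plane. Thus $Y\in\Pick(c)$ with $c=\log(r/R)<0$.

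We have $K(y)=\tau G^{-1}(y/\tau)$, so item 5 gives $K(r)=r$, $K'(r)=1$ and $K''(r)=0$. Since $Y(z)=1-K(re^{-z})/r$, this is \eqref{eq:at0}. The values $Y(L)$ and $Y(+\infty)$ come from $\phi(x_0/\tau^2)=x_0/\tau$ and $\phi(x_0)=0$. Next, $u(\lambda^2re^{-z})=re^{-g(z)}$, so \eqref{eq:u} at $y=re^{-z}$ is \eqref{eq:Y}. Its derivative at $0$ reads $1=t^2Y'(L)^2$, which completes \eqref{eq:atL}.

Lastly, $L$ determines $\tau$, and the equation $Y(\log r)=1$ determines $r$. Then $x_0$ and $\phi$ are determined as well.
\end{proof}

It therefore remains to prove the following.

\begin{prop}\label{prop:unique}
There is at most one profile.
\end{prop}

\subsection{Bounds for a profile.}
The two lemmas below use only \eqref{eq:at0}, \eqref{eq:atL} and the Cauchy--Schwarz inequality. Every numerical inequality in this section can be checked from
\[
e^{1.175}=3.238\dots,\qquad e^{1.35}=3.857\dots,\qquad e^{1.6}=4.953\dots
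\]

\begin{lem}\label{lem:L}
Every profile has $2.35<L<2.7$.
\end{lem}
\begin{proof}
Use the average at $0$ for $Y$, and let $f=1/(1+aL)$. Then
\[
\av a=\tfrac12,\qquad M:=\av f=\frac{1+\lambda}L,\qquad\av{f^2}=\lambda .
\]
The inequality $M^2\le\lambda$ says that $L-2\cosh(L/4)\ge0$. The left side increases on $[0,4]$ and is negative at $2.35$. So $L>2.35$.

Jensen's inequality $M\ge1/(1+L/2)$ says that $1+\lambda\ge2L/(2+L)$. So $L<3.2$.

Since $Laf=1-f$, the inequality $\av{af}^2\le\av a\av{af^2}$ says that
\[
2(1-M)^2+(L-1)\lambda\le1 .
\]
Suppose that $2.7\le L\le3.2$. Then $M<0.467$, so the first term exceeds $0.56$. The second term is log-concave in $L$ and exceeds $0.44$ at both endpoints, hence throughout. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:slope}
Every profile has $-\nu'(z)\le0.31/L^2$ for $z\ge L$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:pick}(a), $-\nu'=\nu^2+Q$ is non-increasing, so it suffices to take $z=L$. Let $T=1+t$. The function $F=1/(T-Y)$ belongs to $\Pick(c)$, with $Q_F=Q$ and $\nu_F=\nu-Y'/(T-Y)$. By \eqref{eq:atL},
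\[
b:=1-\frac{LF'(L)}{F(L)-F(0)}=1-L\Big(\frac{Y'}Y+\frac{Y'}{T-Y}\Big)(L)=1-\frac{L/2}{\sinh(L/2)} .
\]
Since $L<2.7$ and $\sinh1.35<1.8$, we have $0<b<1/4$.

Use the average at $L$ for $F$, and put $x=aL\in[0,1)$ and $y=\av x=L\nu_F(L)$. Formula \eqref{eq:nev} with $h=-L$ gives $\av{x/(1-x)}=b/(1-b)$. By Cauchy--Schwarz,
\[
y^2\le\av{\frac x{1-x}}\av{x(1-x)}=\frac b{1-b}\big(y-\av{x^2}\big).
\]
That is, $\av{x^2}-y^2\le y-y^2/b$. With $d=b-y$, this and \eqref{eq:moments} give
\[
L^2Q(L)\le3\,(d-d^2/b)\le3d-12d^2 .
\]
The concave function $L-0.55(1+e^{L/2})$ is positive at $2.35$ and at $2.7$, so $L/T\ge0.55$. Since $Y'(L)/Y(L)=1/T$, we get
\[
0\le L\nu(L)=1-L/T-d\le0.45-d .
\]
Altogether,
\[
-L^2\nu'(L)\le(0.45-d)^2+3d-12d^2=0.2025+2.1\,d-11d^2\le0.2025+\frac{4.41}{44}<0.31 .\qedhere
\]
\end{proof}

\subsection{The minimum of two Schwarzians.}
Let $(Y,L)$ and $(\hat Y,\hat L)$ be profiles, with $\delta=\hat L-L\ge0$. Objects belonging to the second profile carry a hat. On $[0,\infty)$ set
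\[
Q_0=\min(Q,\hat Q).
\]
Let $Y_0$ be the normalized function with $Q_{Y_0}=Q_0$ and $\nu_{Y_0}(0)=1/2$, and write $\nu_0=\nu_{Y_0}$. Lemma~\ref{lem:sturm} shows that $Y_0$ exists and that
\begin{equation}\label{eq:Y0}
0\le\nu,\hat\nu\le\nu_0\le\frac1{2+z},\qquad Y_0'\le\hat Y',\qquad Y_0\le\hat Y .
\end{equation}
The upper bound for $\nu_0$ comes from comparing $Y_0$ with the M\"obius map $2z/(2+z)$, which is possible because $Q_0\ge0$.

\begin{lem}\label{lem:key}
$\nu_0(\hat L)\ge\max\big(\nu(L),\hat\nu(\hat L)\big)$.
\end{lem}
\begin{proof}
By \eqref{eq:Y0}, only $\nu_0(\hat L)\ge\nu(L)$ needs proof. For $z\ge L>2$ we have $2\nu(z)<1/2$, and $Y'(L)=e^{-L/2}$. So $Y'(z)\ge e^{-z/2}$ for such $z$. Integrating,
\[
Y(\hat L)\ge1+\lambda+2(\lambda-\hat\lambda),\qquad\text{while}\qquad Y_0(\hat L)\le\hat Y(\hat L)=1+\hat\lambda .
\]
Lemma~\ref{lem:pick}(b) for the points $0$ and $\hat L$ gives $Y'(\hat L)/Y(\hat L)^2\ge1/\hat L^2$. Now \eqref{eq:sturm2} and the convexity of $e^{-z/2}$ yield
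\[
\nu_0(\hat L)-\nu(\hat L)\ge\frac{3(\lambda-\hat\lambda)}{\hat L^2}\ge\frac\delta{L^2}\cdot\frac32\,\frac{L^2e^{-L/4}}{\hat L^2e^{\hat L/4}} .
\]
In the range given by Lemma~\ref{lem:L}, the factor after the dot increases with $L$ and decreases with $\hat L$. It is therefore at least $\frac32(2.35/2.7)^2e^{-1.2625}>0.32$. On the other hand, $\nu(L)-\nu(\hat L)\le0.31\,\delta/L^2$ by Lemma~\ref{lem:slope}.
\end{proof}

We now form for $Y_0$ the right side of \eqref{eq:Y}. Put
\[
X_0(z)=\frac{Y_0(\hat L+z)-Y_0(\hat L)}{Y_0'(\hat L)},\qquad g_0=\hat L-\log(1+X_0),\qquad Z=\frac{Y_0(\hat L)-Y_0\circ g_0}{Y_0'(\hat L)} .
\]

\begin{lem}\label{lem:super}
On $[0,\infty)$ we have $g_0>\delta$, so that $Z$ is defined, and $Z'\le Y_0'$.
\end{lem}
\begin{proof}
Since $Q$ is non-increasing,
\[
Q_{X_0}(z)=Q_0(\hat L+z)\le Q(L+z)=Q_X(z).
\]
By Lemma~\ref{lem:key}, $\nu_{X_0}(0)\ge\nu_X(0)$. So the last inequality in \eqref{eq:sturm1} gives $|g_0'|\le|g'|$, and therefore $g_0\ge g+\delta>\delta$. In the same way, $|g_0'|\le|\hat g'|$ and $g_0\ge\hat g$.

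The function $\log(1+x)$ has $\nu=1/(2(1+x))$ and $Q=1/(4(1+x)^2)$. Applying the chain rule \eqref{eq:chain} to $Z$ and to \eqref{eq:Y}, we obtain
\begin{align*}
Q_Z(z)&=Q_0(\hat L+z)+g_0'(z)^2\Big(\tfrac14+Q_0(g_0(z))\Big),\\
Q(z)&=Q(L+z)+g'(z)^2\Big(\tfrac14+Q(g(z))\Big).
\end{align*}
We know that $0\le Q_0\le Q$, that $Q$ is non-increasing, and that $g_0\ge g$ and $|g_0'|\le|g'|$. So each term in the first line is at most the corresponding term in the second, and $Q_Z\le Q$. Likewise $Q_Z\le\hat Q$. Hence $Q_Z\le Q_0$.

The function $Z$ is normalized. Since $g_0(0)=\hat L$ and $g_0'(0)=-1$, the chain rule gives
\[
\nu_Z(0)=-\nu_0(\hat L)+\big(\tfrac12+\nu_0(\hat L)\big)=\tfrac12=\nu_0(0).
\]
Lemma~\ref{lem:sturm}, applied with $F=Y_0$ and $\tilde F=Z$, gives $Z'\le Y_0'$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:unique}.}
Let $m(s)=e^sY_0'(s)$. Then $m(0)=1$, and $m$ is strictly increasing because $(\log m)'=1-2\nu_0>0$ for $s>0$. We have
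\[
|g_0'(z)|=e^{g_0(z)-\hat L}\,\frac{Y_0'(\hat L+z)}{Y_0'(\hat L)},
\]
so Lemma~\ref{lem:super} says that
\[
m(\delta)\le m(g_0(z))\le e^{\hat L}\,Y_0'(\hat L)^2\,\frac{Y_0'(z)}{Y_0'(\hat L+z)} .
\]
Let $z\to\infty$. The last quotient tends to $1$, because $0\le\nu_0\le1/(2+z)$. Using \eqref{eq:Y0} and \eqref{eq:atL}, we find
\[
1\le m(\delta)\le e^{\hat L}\,Y_0'(\hat L)^2\le e^{\hat L}\,\hat Y'(\hat L)^2=1 .
\]
Thus $\delta=0$ and $Y_0'(L)=Y'(L)=\hat Y'(L)$. This means that $\nu_0$, $\nu$ and $\hat\nu$ have the same integral over $[0,L]$. Since $\nu_0$ dominates the other two, all three coincide there. Hence $Y=\hat Y$ on $[0,L]$, and everywhere by analyticity. \qed

\paragraph{Proof of Theorem~\ref{th:unique}.}
This follows from Lemma~\ref{lem:profile} and Proposition~\ref{prop:unique}. \qed

\paragraph{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor}.}
By Theorems~\ref{th:unique} and~\ref{th:compact}, the class $\EWF$ has exactly one element $\phi$. Let $x_0,\tau$ be its parameters and $\mathcal H$ its circle homeomorphism.

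Given the maps $\psi_\ell$, let $H_\ell$ be the fixed point in the class of $\psi_\ell$. Every subsequence of $(H_\ell,\tau_\ell)$ has a further subsequence which converges as in Theorem~\ref{th:compact}, and the limit is always $(\mathcal H,\tau)$. So the whole sequence converges. Lemma~\ref{lem:L} gives $e^{1.175}<|\tau|<e^{1.35}$, which proves the corollary.

By Fact~\ref{fact} we can choose $k_\ell$ with the following property. For $n\ge k_\ell$, the map $\mathcal R^n(\psi_\ell)$ is defined and within $1/\ell$ of $H_\ell$ at all points of the domain of $H_\ell$ at distance at least $1/\ell$ from its boundary. These points eventually include any given compact subset of $(x_0,x_0/\tau)\cup(x_0/\tau,\tau x_0)$. Hence $\mathcal R^{n_\ell}(\psi_\ell)\to\mathcal H$ almost uniformly on that set whenever $n_\ell\ge k_\ell$. \qed

\end{document}
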